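# An $L^2$ proof of generic convergence of Martin kernels in rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji's theorem states that, on the universal cover of a closed rank one 3-manifold of nonpositive curvature, the Martin kernels converge at a generic point at infinity, to a function vanishing at all other points at infinity. We give a short proof, valid in every dimension, of the two cases that Ji's argument treats. In dimension 3 these cover every manifold except graph manifolds. **For graph manifolds we prove only a weaker statement.** We show by example that the two earlier proofs, by Ji and by Cao–Fan–Ledrappier, do not settle that case either.

## 1. Introduction

Let $M$ be the universal cover of a closed rank one manifold $M/D$ of nonpositive curvature and dimension at least 2. Give $\overline M=M\cup M(\infty)$ the cone topology. Let $G$ be the Green function of the Laplacian. For a base point $p$ put
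$$|w|=d(p,w),\qquad G_y=G(\cdot,y),\qquad K_y=G_y/G_y(p).$$
We study the following property, which does not depend on $p$.

> **(P)** There is a dense $G_\delta$ set $R\subset M(\infty)$ such that, for each $\xi\in R$, the kernels $K_y$ converge locally uniformly to a harmonic function $h_\xi$ as $y\to\xi$, and $h_\xi$ tends to $0$ at every point of $M(\infty)\setminus\{\xi\}$.

By the maximum principle, (P) forces $h_\xi\ne h_{\xi'}$ for distinct $\xi,\xi'\in R$.

### Earlier work

In pinched negative curvature (P) holds with $R=M(\infty)$, by Anderson–Schoen [AS] and Ancona [An]. Ji [Ji, Theorem 1.3] states (P) in dimension 3. His proof treats two cases, which we formulate slightly more generally.

- **(a)** $M$ contains no flat plane.
- **(b)** There are a complete totally geodesic hypersurface $F$, whose stabilizer in $D$ acts cocompactly on it, and a side $M^+$ of $F$, such that no flat half-plane on that side meets $F$ orthogonally along its boundary line.

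Cocompactness in (b) is equivalent to local finiteness of the family of translates of $F$. Ji's Lemma 4.1 asserts that (a) or (b) always holds in dimension 3.

Earlier, Cao, Fan and Ledrappier [CFL, Theorem 1.7] stated a result containing (P) in all dimensions, for every uniformly elliptic, bounded, weakly coercive operator. Related theorems for random walks are proved in [GGPY] and [LY].

### What is new

**Theorem A.** *In every dimension, each of (a) and (b) implies (P).*

**Corollary B.** *If $\dim M=3$ and $M/D$ is not a graph manifold, then (P) holds.*

The main contribution is the proof. The arguments of [Ji] and [CFL] follow Ancona's scheme. They introduce the Green function of $\Delta+\varepsilon$, compare harmonic measures, induct over nested cones, and apply balayage. We replace all of this by one integration by parts against an explicit weight (Lemma 1) and the Cauchy–Schwarz inequality (Lemma 2). Cases (a) and (b) are handled together, and the geodesic flow is not used.

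Weighted $L^2$ estimates are Agmon's method [Ag]. The idea of using one side of a hypersurface is Ji's; compare the Morse half-spaces of [LY]. Lemma 3 condenses the uniqueness argument of [An] and [Ji].

### What is not proved

Corollary B falls short of Ji's statement by omitting graph manifolds. For these we prove only nontangential convergence on a dense set (Theorem C). Proposition D shows that Ji's Lemma 4.1 and Theorem 1.7 of [CFL] are both false for a standard graph manifold. I know of no valid proof of (P) for graph manifolds.

## 2. Standard facts

The letters $c,C$ denote positive constants, and $\|\cdot\|$ is the $L^2$ norm.

**Dynamics** [Ba, §III.3]. If $O,O'\subset\overline M$ are open sets meeting $M(\infty)$, there is $g\in D$ with
$$g(\overline M\setminus O)\subset O'. \tag{1}$$
One can take $g$ to translate a geodesic that runs from $O$ to $O'$ and bounds no flat half-plane. We call such a geodesic a *regular axis*. Moreover, $D$ contains a nonabelian free group.

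**Spectral gap** [Br]. Since $D$ is not amenable, there is $a>0$ with $a\|f\|\le\|\nabla f\|$ for all compactly supported Lipschitz $f$.

**Comparison.** If $\angle_q(x,y)\ge\theta$, where $0\le\theta\le\pi/2$, then
$$d(x,y)\ge d(q,x)\sin\theta. \tag{2}$$

**Gradient estimate** [CY]. There is $\kappa$ such that $|\nabla u(x)|\le\kappa u(x)$ whenever $u$ is positive and harmonic on $B(x,1)$. By volume comparison we may also assume $\operatorname{vol}B(p,t)\le Ce^{\kappa t}$. Integrating along a geodesic, with a detour around $B(y,1)$ if necessary, gives
$$G_y(w)\le Ce^{\kappa d(w,w')}G_y(w')\qquad\text{for } w,w'\notin B(y,1). \tag{3}$$

We record two consequences. First, $G_y$ is square integrable outside $B(y,1)$. Indeed, by (3) and the symmetry of $G$, outside $B(y,2)$ it is at most a multiple of $(-\Delta)^{-1}\mathbf 1_{B(y,1)}\in L^2$. By the gradient estimate, a positive harmonic function that is square integrable near a point of $M(\infty)$ tends to $0$ there. In particular $G_y\to0$ at infinity.

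Second, every harmonic function $u\ge0$ on $M$ satisfies
$$u(x)\ge c\,u(q)\,G(x,q)\qquad\text{for } d(x,q)\ge1. \tag{4}$$
When $d(x,q)=1$ this follows from the gradient estimate and cocompactness. The maximum principle gives the rest.

## 3. The analytic argument

For a closed set $X\ni p$, put
$$\rho(w)=d(w,X),\qquad b(w)=|w|-\rho(w).$$
Call $X$ **slim** if $\angle_w(p,x)\to0$ uniformly as $\rho(w)\to\infty$, where $x$ is any point of $X$ nearest to $w$.

Almost everywhere outside $X$, the gradients of $|w|$ and $\rho(w)$ are the unit vectors pointing away from $p$ and from $x$. So for a slim set, $|\nabla b|\to0$ as $\rho\to\infty$.

**Lemma 1.** *Let $X$ be slim and $0<\theta\le\pi/2$. Let $Q$ be the set of $w\neq p$ with $\angle_p(w,x)\ge\theta$ for all $x\in X\setminus\{p\}$. There is $C$ such that*
$$\|K_y\|_{L^2(Q\setminus B(y,2))}\le C$$
*for all $y$ with $|y|\ge1$ and $\rho(y)\le|y|/2$.*

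For Theorem A we need only $y\in X$.

*Proof.* Let $\varphi$ be a bounded Lipschitz function vanishing on $B(y,1)$. If $\varphi$ has compact support, integration by parts gives $\|\nabla(\varphi K_y)\|=\|K_y\nabla\varphi\|$. Hence
$$a\|\varphi K_y\|\le\|K_y\nabla\varphi\|. \tag{5}$$
Since $K_y$ is square integrable at infinity, a cutoff removes the assumption of compact support.

Put $\delta=a/4$, $A=4\kappa+2\delta$ and
$$\psi(w)=\max\{0,\;Ab(w)-\delta|w|\}.$$
Choose $r\ge3$ such that $A|\nabla b|\le\delta$ on $\{\rho>r\}$, and let $E=\{w:\rho(w)\le|w|/2+r\}$. The weight $\psi$ has three properties.

1. Outside $E$, we have $|\nabla\psi|\le2\delta=a/2$.
2. On $E$, we have $b\ge|w|/2-r$, so $\psi\ge2\kappa|w|-Ar$.
3. On $Q$, the weight is bounded. Indeed, along a ray from $p$ in $Q$ we have $\rho\ge|w|\sin\theta$ by (2). So $Ab-\delta|w|$ is nonincreasing once $|w|>r/\sin\theta$.

Take $\varphi=\chi e^{-\psi}$, where $\chi$ is 1-Lipschitz with values in $[0,1]$, equal to $0$ on $B(y,1)$ and to $1$ outside $B(y,2)$. Since $B(y,2)\subset E$, properties 1 and 2 give
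$$|\nabla\varphi|\le\tfrac a2\,\varphi+Ce^{-2\kappa|w|}.$$
By (3), $K_y(w)\le Ce^{\kappa|w|}$ outside $B(y,1)$. Therefore (5) yields
$$a\|\varphi K_y\|\le\tfrac a2\|\varphi K_y\|+C\,\big\|e^{-\kappa|w|}\big\|.$$
All these norms are finite, so $\|\varphi K_y\|$ is bounded independently of $y$. By property 3, $\varphi\ge c$ on $Q\setminus B(y,2)$. ∎

**Lemma 2.** *Let $O\subset M$ and $\Sigma=\{w:2\le d(w,O)\le3\}$. If $x\in O$ and $d(y,O)\ge5$, then*
$$G(x,y)\le2\kappa\,\|G_x\|_{L^2(\Sigma)}\,\|G_y\|_{L^2(\Sigma)}.$$

*Proof.* The vector field $J=G_y\nabla G_x-G_x\nabla G_y$ has divergence $G(x,y)(\delta_y-\delta_x)$. Outside the unit balls about $x$ and $y$ it satisfies $|J|\le2\kappa G_xG_y$, so it is integrable at infinity.

Let $\chi$ be 1-Lipschitz, equal to $1$ where $d(\cdot,O)\le2$ and to $0$ where $d(\cdot,O)\ge3$. Then
$$G(x,y)=\int\langle\nabla\chi,J\rangle\le2\kappa\int_\Sigma G_xG_y .$$
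Apply the Cauchy–Schwarz inequality. ∎

**Lemma 3.** *Let $q_k\to\infty$ in $M$. There is at most one positive harmonic function $h$ with $h(p)=1$ such that, for some $C$ and every $x$,*
$$h(x)\le C\,h(q_k)\,G(x,q_k)\qquad\text{for all large }k. \tag{6}$$

*Proof.* Let $h$ and $u$ be two such functions, and put $m=\inf u/h$. Apply (4) to $u-mh$ and divide by (6). For each $x$ and all large $k$,
$$\frac{u(x)}{h(x)}-m\ \ge\ \frac cC\left(\frac{u(q_k)}{h(q_k)}-m\right)\ \ge\ 0 .$$
The left side can be made arbitrarily small, so $u(q_k)/h(q_k)\to\inf u/h$. By symmetry, $h(q_k)/u(q_k)\to\inf h/u$. The two infima thus have product $1$, so $u/h$ is constant. ∎

By a **half-space** we mean a set $\{p\}\cup\{w\in M:\angle_p(w,v)\ge\pi/2\}$, where $v$ is a unit vector at $p$.

**Proposition 4.** *If some half-space $X$ is slim, then (P) holds.*

*Proof. Step 1: Ancona's inequality for one pair of open sets.* Take $\theta=\pi/6$ in Lemma 1, so that $Q$ is the cone of angle $\pi/3$ about $v$. Define open subsets of $\overline M$ by
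$$O=\{\angle_p(\cdot,v)<\pi/6\}\setminus\overline B(p,10),\qquad V=\{\angle_p(\cdot,v)>\pi/2\}\setminus\overline B(p,1).$$
By (1), choose $g\in D$ with $g(\overline M\setminus O)\subset O$, and put $U=gV\subset O$.

Let $\Sigma$ be the shell of Lemma 2 around $O\cap M$. By (2), $d(O\cap M,M\setminus Q)\ge5$, so $\Sigma\subset Q$. Also $\Sigma\subset\overline M\setminus O\subset gO$, so $\Sigma\subset gQ$.

For $x\in U\cap M$ and $y\in V\cap M$, Lemma 1 and its translate by $g$ give
$$\|G_y\|_{L^2(\Sigma)}\le CG(p,y),\qquad \|G_x\|_{L^2(\Sigma)}\le CG(x,gp).$$
By Lemma 2 and (3),
$$G(x,y)\le C\,G(x,p)\,G(p,y)\qquad\text{for }x\in U\cap M,\ y\in V\cap M. \tag{7}$$

*Step 2: the generic set.* Fix a metric on $\overline M$ inducing its topology, and put
$$R_k=M(\infty)\cap\bigcup\big\{gV:\ g\in D,\ \operatorname{diam}g(\overline M\setminus U)<1/k\big\}.$$
This set is open in $M(\infty)$. It is dense by (1), because $V\subset\overline M\setminus U$. Let $R=\bigcap_kR_k$.

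For $\xi\in R$, choose $g_k$ as in the definition of $R_k$ with $\xi\in g_kV$. Then $g_kU$ contains the complement of the $1/k$-ball about $\xi$, and $q_k=g_kp$ tends to $\xi$.

By the gradient estimate, every sequence $y_n\to\xi$ has a subsequence along which $K_{y_n}$ converges locally uniformly to a positive harmonic function $h$. For each $k$, eventually $y_n\in g_kV$. Translating (7) by $g_k$ and passing to the limit gives
$$h(x)\le C\,h(q_k)\,G(x,q_k)\qquad\text{for }x\in g_kU\cap M .$$
By Lemma 3, $h$ does not depend on the sequence or the subsequence. Every boundary point other than $\xi$ lies in some open set $g_kU$, so the same inequality shows that $h$ tends to $0$ there. ∎

## 4. Slim half-spaces

The next lemma uses the usual argument that the absence of flat half-planes makes projections contract; compare [Ba, §III.3] and [BF].

**Lemma 5.** *Let $X\ni p$ be closed and convex, and suppose its stabilizer in $D$ acts cocompactly on its topological boundary $\partial X$. Suppose there is no flat half-plane $H$ on which $\rho=d(\cdot,\partial H)$. Then $X$ is slim.*

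*Proof.* Let $\Pi$ be the nearest point projection to $X$. We claim that there is $\ell>0$ such that, for every $L$, there is $r$ with
$$\rho(w)\ge r,\quad d(w,w')\le L\quad\Longrightarrow\quad d(\Pi w,\Pi w')\le\ell. \tag{8}$$

Suppose a given $\ell$ fails. Then there are $w_i,w_i'$ at bounded distance from each other, with $\rho(w_i)\to\infty$ and $d(\Pi w_i,\Pi w_i')>\ell$. Translate by the stabilizer and pass to a subsequence. The segments $[\Pi w_i,w_i]$ and $[\Pi w_i',w_i']$ then converge to asymptotic rays $\alpha,\alpha'$ with $\rho(\alpha(t))=\rho(\alpha'(t))=t$.

Both rays make an angle at least $\pi/2$ with the segment $[\alpha(0),\alpha'(0)]\subset X$. Asymptotic rays with this property bound a flat half-strip $[0,\ell']\times[0,\infty)$ [BH, II.9.3], and here $\ell'\ge\ell$. On the half-strip $\rho(s,t)=t$, because
$$t\ \ge\ \rho(s,t)\ \ge\ T-d\big((s,t),(0,T)\big)\ \longrightarrow\ t\qquad(T\to\infty).$$
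If every $\ell$ failed, we could translate the midpoints of the bases into a compact set and let $\ell\to\infty$. The limit would be a forbidden half-plane. This proves (8).

Now fix $0<\varepsilon<1/4$ and take $r$ for $L=\ell/\varepsilon$. Given $w$ with $\rho(w)>r$, let $q$ be the first point of $[w,p]$ with $\rho(q)=r$. Cut $[w,q]$ into pieces of length at most $L$. By (8),
$$d(\Pi w,\Pi q)\le\varepsilon\,d(w,q)+\ell\le\varepsilon\big(\rho(w)+d(\Pi w,\Pi q)+r\big)+\ell .$$
Hence $d(\Pi w,q)\le2\varepsilon\rho(w)+C_\varepsilon$. By (2), the angle $\angle_w(p,\Pi w)=\angle_w(q,\Pi w)$ is at most $\arcsin3\varepsilon$ once $\rho(w)$ is large. ∎

**Proof of Theorem A.** In case (a), Eberlein's theorem [Eb] says that $M$ has uniform visibility: $\angle_w(x,x')\to0$ uniformly as $d(w,[x,x'])\to\infty$. A half-space contains $[p,x]$ whenever it contains $x$, so every half-space is slim.

In case (b), take $p\in F$ and let $v$ be the normal pointing into $M^+$. The half-space $X=M\setminus M^+$ is convex, and is slim by Lemma 5.

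In both cases Proposition 4 applies. ∎

**Proof of Corollary B.** Passing to a double cover, assume $M/D$ is orientable. By [LS] and geometrization [AFW], finitely many disjoint totally geodesic flat tori and Klein bottles cut $M/D$ into Seifert pieces and pieces whose interiors admit complete hyperbolic metrics of finite volume. Being a graph manifold means that all pieces are Seifert.

If $M/D$ itself admits a hyperbolic metric, then $M$ is quasi-isometric to $\mathbb H^3$ and (a) holds.

Otherwise let $Y\subset M$ be a lift of a hyperbolic piece. It is a convex set bounded by disjoint flat planes. Its stabilizer $\Gamma$ acts cocompactly on it and is isomorphic to a lattice in $\mathrm{PSL}_2(\mathbb C)$. The boundary planes correspond to the parabolic fixed points, so a nontrivial element of $\Gamma$ preserves at most one boundary plane.

Fix a boundary plane $F$, and let $M^+$ be the side containing the interior of $Y$. The stabilizer $\Lambda\cong\mathbb Z^2$ of $F$ in $\Gamma$ acts on $F$ as a lattice of translations. To prove (b), suppose that a flat half-plane $H$ on this side meets $F$ orthogonally along a line $\sigma$.

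*Suppose $\sigma$ has irrational slope.* Then $\Lambda H$ is dense in $\overline{M^+}$. So $M^+$ lies in the union of the lines parallel to $\sigma$, which is a closed convex set splitting off a line. In such a product, every complete geodesic not parallel to $\sigma$ lies in a flat plane. But $M^+$ contains a regular axis with endpoints off $F(\infty)$, by §2. This is a contradiction.

*Suppose some $z\in\Lambda\setminus\{1\}$ translates $\sigma$.* Then $z$ translates every line of $H$ parallel to $\sigma$. By convexity, each such line has constant distance from $Y$. If $H\not\subset Y$, the last of these lines in $Y$ lies in a second boundary plane. That plane is then preserved by $z$, which is impossible.

So $H\subset Y$. Choose $w_i\in H$ with $d(w_i,F)\to\infty$, and $g_i\in\Gamma$ with $g_i^{-1}w_i$ bounded. The elements $g_i^{-1}zg_i$ move these points a fixed distance, so along a subsequence they are all equal. This one element preserves every plane $g_i^{-1}F$, so these planes coincide. Then $d(w_i,F)$ is bounded, a contradiction. ∎

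## 5. Graph manifolds

Without (a) or (b), the same lemmas give the following. It is the analogue for the Laplacian of a result for random walks in [LY].

**Theorem C.** *Let $\gamma$ be a regular axis in any $M$ as in §1, with $p=\gamma(0)$ and $\xi=\gamma(\infty)$. Then $K_y$ converges as $y\to\xi$ within the region $d(y,\gamma[0,\infty))\le|y|/3$. The limit tends to $0$ on $M(\infty)\setminus\{\xi\}$. Such points $\xi$ are dense in $M(\infty)$.*

*Proof.* Density follows from §2. The axis is slim by Lemma 5. So are its two halves $X^\pm$, since a nearest point in a half is either $p$ or a nearest point in the axis. Put
$$P^\pm=\{y:\ |y|\ge10,\ d(y,X^\pm)\le|y|/2\}.$$
Let $O$ be the closed cone of angle $\pi/6$ about $X^-$. By (2), $P^-\subset O$ and $d(P^+,O)\ge10$.

Outside $B(p,6)$, the shell $\Sigma$ of Lemma 2 makes an angle at least $\pi/6$ with both halves. Use Lemma 1 there, and (3) inside $B(p,6)$. Lemma 2 then gives inequality (7) for $x\in P^-$ and $y\in P^+$.

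Let $g\in D$ translate $\gamma$ towards $\xi$. Each $x\in M$ lies in $g^kP^-$ for large $k$. For fixed $k$, all distant points of the given region lie in $g^kP^+$. So every limit $h$ satisfies (6) with $q_k=g^kp$, and is unique by Lemma 3.

By Lemma 1 for $X^+$ and Fatou's lemma, $h$ is square integrable outside every cone about $X^+$. Hence it tends to $0$ at every boundary point other than $\xi$. ∎

We now show why the earlier proofs do not give more. Let $S$ be a one-holed torus with a nonpositively curved metric that is a product near its boundary circle, which has length 1. Glue two copies of $S\times(\mathbb R/\mathbb Z)$ along their boundary tori, exchanging the two circle factors. The result is Gromov's graph manifold [Gr], a standard example of rank one. Its universal cover is a tree of blocks $\widetilde S\times\mathbb R$, glued along flat planes called walls.

**Proposition D.** *Let $M$ be this universal cover.*

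1. *No half-space in $M$ is slim. Hence neither (a) nor (b) holds, contrary to [Ji, Lemma 4.1].*
2. *There is a bounded function $W\ge0$ such that every $\xi\in M(\infty)$ is the limit of a sequence along which the Martin kernels of $\Delta-W$ converge to a function that tends to $0$ at no point of $M(\infty)$.*

The operator $\Delta-W$ is uniformly elliptic, bounded and weakly coercive, and its Green function is at most $G$. Theorem 1.7 of [CFL] asserts that, for generic $\xi$, the limit kernel is bounded by a multiple of this Green function near every other boundary point. Part 2 contradicts that assertion. The proof uses logarithmic spirals, which play a similar role in [Ca].

*Proof.* Let $Z\subset M(\infty)$ be the union of the boundary circles of the walls. It is $D$-invariant, hence dense by (1). The circles of two walls of one block share the endpoints of its $\mathbb R$-factor. So any two points of $Z$ are joined by finitely many arcs of these circles.

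Write $\gamma_\zeta$ for the ray from $p$ to $\zeta$. If $\zeta,\zeta'$ lie on one circle at Euclidean angle $\theta$, convexity of the distance gives
$$d(\gamma_\zeta(t),\gamma_{\zeta'}(t))\le t\lim_{T\to\infty}\frac{d(\gamma_\zeta(T),\gamma_{\zeta'}(T))}{T}\le\theta t. \tag{9}$$

*Part 1.* Suppose the half-space defined by $p$ and $v$ is slim. Choose $\zeta,\zeta'\in Z$ with $\angle_p(\zeta,v)>\pi/2>\angle_p(\zeta',v)$. By (9), $\gamma_\zeta(t)$ and $\gamma_{\zeta'}(t)$ are joined in the sphere $|w|=t$ by a path of length at most $\Theta t$, with $\Theta$ independent of $t$.

Take $0<\varepsilon<1/(\Theta+1)$ and $r$ with $|\nabla b|\le\varepsilon$ on $\{\rho>r\}$. At the last point of the path with $\rho\le r$ we have $b\ge t-r$. Therefore
$$b(\gamma_{\zeta'}(t))\ge t-r-\varepsilon\Theta t.$$
Integrating along $\gamma_{\zeta'}$ gives instead $b(\gamma_{\zeta'}(t))\le C+\varepsilon t$. For large $t$ this is a contradiction.

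*Part 2.* Since $\sum1/k=\infty$, there is a sequence $\zeta_k\in Z$ accumulating at every point of $M(\infty)$, with $\zeta_k$ and $\zeta_{k+1}$ on a common circle at angle at most $1/k$. Put $s_0=p$ and $s_k=\gamma_{\zeta_k}(k)$. Then $|s_k|=k$, and $d(s_k,s_{k+1})\le2$ by (9). The points $s_k$ accumulate at every boundary point.

Let $\Omega=\bigcup_kB(s_k,10)$ and $W=\mu^2\mathbf 1_{M\setminus\Omega}$, with $\mu$ to be chosen. For $n\ge1$, let $u$ be the Green function of $\Delta-W$ with pole $s_n$, normalized by $u(p)=1$. It is harmonic on $\Omega\setminus\{s_n\}$. So the gradient estimate gives $\beta>1$, independent of $\mu$ and $n$, with
$$u(s_j)\le\beta^{|j-k|}u(s_k)\qquad\text{for }j,k\ne n.$$
Fix $\mu=\log(2\beta)$. We claim that, with $C$ independent of $n$,
$$u(w)\le C\sum_{j\ne n}u(s_j)\,e^{-\mu d(w,s_j)}\qquad\text{for }w\notin B(s_n,1). \tag{10}$$
On $\overline\Omega\setminus B(s_n,1)$ this is the local Harnack inequality for $\Delta-W$. Outside $\overline\Omega$, each function $e^{-\mu d(\cdot,s_j)}$ is a supersolution of $\Delta-\mu^2$, because $\Delta d(\cdot,s_j)\ge0$. Since $u\to0$ at infinity, the maximum principle proves (10).

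If $|w|=k<n$, then $d(w,s_j)\ge|j-k|$, and (10) gives
$$u(w)\le Cu(s_k)\sum_j2^{-|j-k|}\le3C\,u(s_k).$$
As $u$ is subharmonic on $B(p,k)$, it follows that $1=u(p)\le3C\,u(s_k)$.

Given $\xi$, let $s_n\to\xi$ along a subsequence for which the kernels converge. Their limit is at least $1/(3C)$ at every $s_k$, so it tends to $0$ at no boundary point. ∎

Proposition D does not disprove (P) for the Laplacian. It shows that no argument that survives the addition of a bounded nonnegative potential can prove (P) for all rank one graph manifolds.
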